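\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\KC}{\mathrm{C}}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\Pr}{\mathbf{Pr}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The Optimal Accuracy of Algorithmic Rate--Distortion Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an $n$-bit string $x$, let $f_x(r)$ be the least Kolmogorov complexity that
can be reached by changing at most $r$ bits of $x$. Vereshchagin and Vit\'anyi
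proved that $f_x$ obeys three simple conditions up to $O(\log n)$, and that every
function obeying them is within $O(\sqrt{n\log n})$ of some $f_x$. This left open
how accurate the description really is, and in particular whether it holds with
logarithmic accuracy in both directions.

We show that the optimal accuracy is $\Theta(n^{1/3})$. Every admissible function
is within $O(n^{1/3})$ of some $f_x$, and an explicit staircase is at distance
$\Omega(n^{1/3})$ from all of them. The lower bound rests on list decoding, which
forces the optimal approximations of $x$ to be nested. The upper bound uses a
random walk on the cube confined to a narrow tube. The theorem of Vereshchagin
and Vit\'anyi also applies to arbitrary distortion families, and we show that in
this generality their error term $O(\sqrt{n\log n})$ is optimal.
\end{abstract}

\section{Introduction}

Write $d(x,y)$ for the Hamming distance between binary strings of length $n$,
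$B_r(x)$ for the ball of radius $r$ around $x$, and $V(r)$ for its cardinality.
Let $\KC$ be the plain Kolmogorov complexity. The function
\[
  f_x(r)\ =\ \min\{\KC(y):\ y\in B_r(x)\}
\]
is the \emph{algorithmic rate--distortion function} of $x$~\cite{VV10}, also
known as complexity with error~\cite{FLV06}. It tells how far $x$ can be
compressed when $r$ wrong bits are tolerated. Which functions arise in this way?

Call $g\colon[0,n]\to[0,n]$ a \emph{shape} if $g(n)=0$, $g(l)$ is non-increasing,
and $g(l)+l$ is non-decreasing.\footnote{In~\cite{VV10} the arguments and values
are integers. This changes all errors by $O(1)$.} We say that $x$
\emph{realizes $g$ with accuracy $t$} if
\[
  |f_x(r)-g(\log V(r))|\ \le\ t\qquad\text{for all }r=0,\dots,n .
\]
Vereshchagin and Vit\'anyi~\cite[Theorem~1]{VV10} proved that every string
realizes some shape with accuracy $O(\log n)$, and that every shape is realized by
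some string with accuracy $O(\sqrt{n\log n})$. As they point out, the second error
term is much worse than the one for Kolmogorov's structure function, where
arbitrary finite sets replace balls. There every curve of logarithmic complexity is
realized with accuracy $O(\log n)$~\cite{VV04}; see also~\cite{SUV,VS15,VS17}. We
know of no later improvement of $O(\sqrt{n\log n})$ for Hamming balls, and of no
result excluding $O(\log n)$.

This paper determines the optimal error term, both for Hamming balls and in the
general setting of~\cite{VV10}.

\paragraph{Hamming balls.}
The answer lies strictly between the two candidates.

\begin{theorem}\label{th:main}
There are constants $c,c'>0$ such that the following hold for all sufficiently
large~$n$.
\begin{enumerate}
\item[(a)] \textup{(Lower bound)} There is a shape, computable from $n$, that no
  string of length $n$ realizes with accuracy $c\,n^{1/3}$.
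\item[(b)] \textup{(Upper bound)} Every shape is realized by some string of
  length $n$ with accuracy $c'n^{1/3}$.
\end{enumerate}
\end{theorem}

Part (b) puts no restriction on the complexity of the shape.

Informally, the exponent comes from the following balance. Take a staircase with
$N$ steps, each of width about $n/N$. If $x$ is a noisy version of another string,
the noise moves each corner by about $\sqrt{n/N}$ relative to the previous one.
Holding all the corners in place makes the noise atypical, and this lowers
$\KC(x)$ by about $N$ bits. The two errors agree at $N=n^{1/3}$.

The obstacle to turning this into a lower bound is that the best approximations of
$x$ at different radii need not be related to each other. We overcome it with an
idea from the work of Kozachinskiy and Vereshchagin on the \emph{maximal}
complexity in a ball~\cite[Lemma~6 and Theorem~9]{KV26}. They use list-decodable
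families of centers: a center is then simple given a point near it, and symmetry
of information yields the complexity of that point. They are free to choose their
code, whereas we must extract one from the curve. A flat piece of the curve makes
the strings of the corresponding complexity list-decodable around every finer
approximation of $x$ (Lemma~\ref{lem:list}). When the steps have increasing
heights, it follows that every approximation almost determines all the coarser
ones (Lemma~\ref{lem:absorb}).

For the upper bound we approach $x$ through finer and finer centers, as
in~\cite{VV10}. We keep the sum of the fractions covered by simple balls small, as
in~\cite[Lemma~10]{KV26}. The construction of~\cite{VV10} loses $O(\log n)$ bits
at each refinement. We take the centers from one confined random walk
(Lemma~\ref{lem:walk}) and select them by a sampler (Lemma~\ref{lem:step}), so
that the losses do not add up.

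\paragraph{General families.}
Following~\cite{VV10}, consider a family $\cA=\bigcup_n\cA_n$, where $\cA_n$
consists of non-empty subsets of $\{0,1\}^n$. We call it a \emph{distortion
family} if $\{0,1\}^n\in\cA_n$, $\KC(\cA_n)=O(\log n)$, and for every $A\in\cA_n$
and every positive integer $M<|A|$ the set $A$ can be covered by
$\mathrm{poly}(n)|A|/M$ members of $\cA_n$ of cardinality at most $M$. Put
\[
  f^{\cA}_x(l)\ =\ \min\{\KC(A):\ x\in A\in\cA,\ \log|A|\le l\}.
\]
The theorem of~\cite{VV10} says that for every distortion family, every shape is
within $O(\sqrt{n\log n})$ of some $f_x^{\cA}$. In this generality the bound is
sharp.

\begin{theorem}\label{th:general}
There are a distortion family $\cA$ and a constant $c>0$ with the following
property. For all sufficiently large $n$ there is a shape $g$, computable from $n$,
such that
\[
  \max_{l=0,\dots,n}|f_x^{\cA}(l)-g(l)|\ \ge\ c\sqrt{n\log n}
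  \qquad\text{for all }x\in\{0,1\}^n .
\]
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary. The length $n$ is assumed to be large, and $O(\log n)$ terms
pay for $n$ and for a bounded number of integer parameters of size $O(n)$. We use
the standard properties of $\KC$, including symmetry of information,
$\KC(u)+\KC(v\mid u)=\KC(v)+\KC(u\mid v)+O(\log n)$; see~\cite{SUV}. Shannon
entropy is denoted by $\Ent$. We identify $u\oplus v$ with the set of positions
where $u$ and $v$ differ, and write $B_r(Z)=\bigcup_{z\in Z}B_r(z)$.

Let $h$ be the binary entropy function and $\lambda(p)=h'(p)=\log\frac{1-p}p$. Note
that $\lambda'\le-4$. Put $\Lambda(r)=nh(r/n)$, and let $V_m(r)$ be the cardinality
of a ball of radius $r$ in $\{0,1\}^m$. For $r\le m\le n$,
\begin{equation}\label{eq:vol}
  \log\binom mr=mh\Bigl(\frac rm\Bigr)+O(\log n),\qquad
  \log V_m(r)=mh\Bigl(\min\Bigl\{\frac rm,\frac12\Bigr\}\Bigr)+O(\log n).
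\end{equation}
Since $\binom ni\ge2\binom n{i-1}$ for $i\le n/3$, we also have
\begin{equation}\label{eq:double}
  V(r)\ \ge\ 2V(r-1)\qquad(1\le r\le n/3).
\end{equation}

We quote two results of~\cite{VV10}.
\begin{enumerate}
\item[(F1)] (Covering; Example~2 there, proved in the appendix.) For
  $b\le a\le m$, a ball of radius $a$ in $\{0,1\}^m$ can be covered by
  $\mathrm{poly}(m)V_m(a)/V_m(b)$ balls of radius $b$. Such a covering can be
  found by exhaustive search.
\item[(F2)] (Theorem~2 there, for Hamming balls.) If $d(u,v)\le n/4$, then
  \[
    f_u(d(u,v))\ \le\ \KC(v)-\KC(v\mid u)+O(\log n).
  \]
\end{enumerate}

Finally, the upper bound needs a way to refine a center through all radii at once.
Given a distribution $Q$ on sequences $(x_n,\dots,x_0)$ of $n$-bit strings, call a
prefix $(x_n,\dots,x_l)$ of positive probability a \emph{node of level $l$}. For a
node $a$ and a set $U$, write $Q(U\mid a)$ for the conditional probability that
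$x_0\in U$.

\begin{lemma}\label{lem:walk}
Let $\tau=\lceil n^{1/3}\rceil$. There is an integer constant $K$ such that for all
large $n$ some distribution $Q$ with rational values has $x_n=0^n$ and satisfies,
for all $l=0,\dots,n$:
\begin{enumerate}
\item[(T1)] $\log V(d(x_0,x_l))\le l+K\tau$ with probability $1$;
\item[(T2)] $Q(\{x\}\mid a)\le2^{-l+K\tau}$ for every node $a$ of level $l$ and
  every string $x$.
\end{enumerate}
\end{lemma}

This lemma does not involve complexity. We prove it in Section~\ref{sec:walk}.

\section{An unrealizable shape}\label{sec:lower}

Here we prove Theorem~\ref{th:main}(a). Let $N=\lfloor n^{1/3}/100\rfloor$ and
$w=\lfloor n^{2/3}\rfloor$. Put $\alpha_0=0$ and, for $0\le i\le N$,
\[
  r_i=\lfloor n/50\rfloor-iw,\qquad l_i=\log V(r_i),\qquad
  H_i=(N+i)N,\qquad \alpha_{i+1}=\alpha_i+H_i .
\]
Then $n/100-1\le r_i\le n/50$, so the numbers $\rho_i=1-2r_i/n$ lie in $[0.96,1]$.
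Also $N^2\le H_i\le w/100$, and $l_i-l_{i+1}\ge w$ by~\eqref{eq:double}. Our shape
is a staircase with $N$ steps of increasing heights, followed by a long segment of
slope $-1$:
\[
  g(l)\ =\
  \begin{cases}
    0, & l\ge l_0,\\
    \alpha_i+\min\{H_i,\ l_i-l\}, & l_{i+1}\le l\le l_i,\quad 0\le i<N,\\
    \alpha_N+l_N-l, & l\le l_N .
  \end{cases}
\]

Suppose that no constant $c$ works for this shape. Then, along an infinite sequence
of lengths $n$, some string $x$ realizes $g$ with accuracy $t=o(n^{1/3})$. All
asymptotic statements in this section refer to that sequence. We may take $t$ to be
an integer with $t\ge\log^2n$, so that every $O(\log n)$ term is eventually less
than $t$. Put $\sigma=\lceil5\sqrt{nt}\,\rceil$. Thus
\[
  t=o(N),\qquad t=o(\sigma),\qquad \sigma=o(w),\qquad N^2=\Theta(w).
\]

Every string $z$ with $d(x,z)\le r\le r_i$ satisfies
\begin{equation}\label{eq:curve}
  \KC(z)\ \ge\ \alpha_i+\min\{H_i,\ l_i-\log V(r)\}-t .
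\end{equation}
By~\eqref{eq:double} this has two consequences, valid for $0\le i\le N$:
\begin{align}
  \KC(z)\le\alpha_i+t\ &\Longrightarrow\ d(x,z)\ge r_i-2t,\label{eq:corner}\\
  d(x,z)\le r_i-w/100\ &\Longrightarrow\ \KC(z)\ge\alpha_{i+1}-t.\label{eq:flat}
\end{align}
For each $i\le N$ fix a string $c_i$ of minimal complexity in $B_{r_i}(x)$. Then
$|\KC(c_i)-\alpha_i|\le t$ and $r_i-2t\le d(x,c_i)\le r_i$.

The first lemma says that the errors of $c_j$ are spread evenly over every set of
positions that is simple given $c_j$. Otherwise some of them could be corrected too
cheaply.

\begin{lemma}[even spread]\label{lem:typ}
If $\KC(z\mid c_j)\le3t$, then
$\bigl|d(x,z)-r_j-\rho_j\,d(z,c_j)\bigr|\le\sigma$.
\end{lemma}

\begin{proof}
Put $D=d(x,c_j)$ and $s=\lceil2\sqrt{nt}\,\rceil$. Let $A$ be either $z\oplus c_j$
or its complement, let $m=|A|$, and let $\nu=|A\cap(x\oplus c_j)|$. We claim that
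$\nu<Dm/n+s$.

Assume the contrary. Applying (F1) to the positions in $A$, we get a string $z'$,
equal to $c_j$ outside $A$, with $d(x,z')\le D-s$ and
\[
  \KC(z')\ \le\ \alpha_j+4t+\log V_m(\nu)-\log V_m(\nu-s)+O(\log n).
\]
For $0\le\zeta\le s$ we have $(\nu-\zeta)/m\ge(D-\zeta+s)/n$, and the right side is
less than $1/2$. By~\eqref{eq:vol}, the difference of the two logarithms is
therefore, up to $O(\log n)$,
\[
  \int_0^s\max\Bigl\{\lambda\Bigl(\frac{\nu-\zeta}m\Bigr),0\Bigr\}d\zeta\ \le\
  \int_0^s\lambda\Bigl(\frac{D-\zeta+s}n\Bigr)d\zeta\ \le\ \Delta-\frac{4s^2}n,
\]
where $\Delta=\Lambda(D)-\Lambda(D-s)$ and we used $\lambda'\le-4$. Since
$4s^2/n\ge16t$, this gives $\KC(z')\le\alpha_j+\Delta-11t$. On the other hand,
$\Delta=O(s)$ is less than $H_j$, and $l_j-\log V(D-s)\ge\Delta-O(\log n)$.
So~\eqref{eq:curve} gives $\KC(z')\ge\alpha_j+\Delta-2t$, a contradiction.

The claim for both choices of $A$ shows that $|\nu-Dm/n|<s$ for $A=z\oplus c_j$.
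Hence $d(x,z)=D+m-2\nu$ is within $2s$ of $D+(1-2D/n)m$. Replacing $D$ by $r_j$
changes the last expression by at most $2t$, and $2s+2t\le\sigma$.
\end{proof}

The next lemma says that the strings of complexity at most $\alpha_{i+1}+t$ can be
list-decoded from the word $c_j$, with lists of size $2^{O(t)}$.

\begin{lemma}[list decoding]\label{lem:list}
Let $i<N$. If $\KC(v)\le\alpha_{i+1}+t$ and $r_j+\rho_j\,d(v,c_j)\le r_i-w/2$, then
$\KC(v\mid c_j)\le3t$.
\end{lemma}

\begin{proof}
Let $r=d(v,c_j)$, so $r\le n/4$, and let $k=f_{c_j}(r)$. Enumerate the strings of
complexity at most $k$, and let $z$ be the first one that lies in $B_r(c_j)$. Then
$\KC(z\mid c_j)=O(\log n)$, so Lemma~\ref{lem:typ} gives
$d(x,z)\le r_i-w/2+\sigma$. By~\eqref{eq:flat} and (F2),
\[
  \alpha_{i+1}-t\ \le\ k\ \le\ \alpha_{i+1}+t-\KC(v\mid c_j)+O(\log n).\qedhere
\]
\end{proof}

We will apply this to the $c_i$ and also to a substitute for them, so we isolate
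the properties that are needed.

\begin{definition}
A sequence $u_0,\dots,u_k$, where $k\le N$, is a \emph{chain} if
\begin{enumerate}
\item[(C1)] $\KC(u_i)\le\alpha_i+t$ for $i\le k$;
\item[(C2)] $\KC(u_{i+1}\mid u_i)\le H_i+6t$ and $d(u_i,u_{i+1})\le1.05w$ for
  $i<k$;
\item[(C3)] $|d(x,u_i)-r_i|\le3\sigma$ for $i\le k$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:absorb}
If $u_0,\dots,u_k$ is a chain and $k\le j\le N$, then $\KC(u_i\mid c_j)\le3t$ for
all $i\le k$.
\end{lemma}

\begin{proof}
We use induction on $i$. For $i=0$ we have $\KC(u_0)\le t$. Assume the claim for
some $i<k$, and let $A=u_i\oplus u_{i+1}$. Flipping $A$ brings $u_i$ closer to $x$
by at least $w-6\sigma$. Hence $|A|\ge w-6\sigma$, and the number of positions of
$A$ where $u_i$ agrees with $x$ is at most $(1.05w-w+6\sigma)/2\le0.03w$.

\emph{Step 1: $c_j$ has already made most of the corrections in $A$.} Let $A'$ be
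the set of positions of $A$ where $c_j$ agrees with $u_i$, and let $z$ be $c_j$ with
these positions flipped. Then
\[
  d(x,z)\ \le\ r_j-|A'|+0.06w .
\]
The string $z$ is computable from $c_j$, $u_i$ and $u_{i+1}$, so
\[
  \KC(z)\ \le\ (\alpha_j+t)+3t+(H_i+6t)+O(\log n)\ <\ \alpha_{j+1}-t .
\]
The last inequality holds because $H_j-H_i\ge N$; this is why the heights were
chosen to increase. By~\eqref{eq:flat} we get $d(x,z)>r_j-w/100$, and so
$|A'|\le0.07w$.

\emph{Step 2: $u_{i+1}$ is within the decoding radius.} By Step~1,
\[
  d(u_{i+1},c_j)\ =\ d(u_i,c_j)+2|A'|-|A|\ \le\ d(u_i,c_j)-0.8w .
\]
The induction hypothesis, Lemma~\ref{lem:typ} and (C3) give
$r_j+\rho_jd(u_i,c_j)\le r_i+4\sigma$. Therefore
$r_j+\rho_jd(u_{i+1},c_j)\le r_i-w/2$, and Lemma~\ref{lem:list} applies to
$v=u_{i+1}$.
\end{proof}

Note that list decoding restores the same bound $3t$ at every step, so no error
accumulates along the chain. From now on $y=c_N$. We are about to see that each
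$c_i$ is simple given $y$. The whole tuple of the $c_i$ need not be, but it has a
simple approximation.

\begin{proposition}\label{prop:chain}
We have $\KC(c_i\mid y)\le3t$ for all $i$. Moreover, there is a chain
$u_0,\dots,u_N$ with $u_N=y$ such that $\KC(u_0,\dots,u_N\mid y)=O(\log n)$ and
$d(u_i,c_i)\le5\sigma$ for all $i$.
\end{proposition}

\begin{proof}
First we show by induction on $k$ that $c_0,\dots,c_k$ is a chain. Only (C2) needs
a proof. If $c_0,\dots,c_k$ is a chain and $k<N$, then
$\KC(c_k\mid c_{k+1})\le3t$ by Lemma~\ref{lem:absorb}. By symmetry of information,
\[
  \KC(c_{k+1}\mid c_k)\ \le\ (\alpha_{k+1}+t)+3t-(\alpha_k-t)+O(\log n)\ \le\
  H_k+6t .
\]
By Lemma~\ref{lem:typ}, $d(c_k,c_{k+1})\le(w+\sigma)/0.96\le1.05w$. So
$c_0,\dots,c_N$ is a chain, and Lemma~\ref{lem:absorb} gives the first claim.

Given $y$ and $t$, search for a sequence $u_0,\dots,u_N$ with $u_N=y$ that satisfies
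(C1), (C2) and
\[
  |r_N+\rho_Nd(u_i,y)-r_i|\ \le\ 2\sigma\qquad\text{for all }i .
\]
These conditions are enumerable, and $c_0,\dots,c_N$ satisfies them by
Lemma~\ref{lem:typ}. The first sequence found has complexity $O(\log n)$ given $y$.
By Lemma~\ref{lem:typ} again, it satisfies (C3), so it is a chain. Apply
Lemma~\ref{lem:absorb} to $u_0,\dots,u_i$ with $j=i$ to get
$\KC(u_i\mid c_i)\le3t$. Lemma~\ref{lem:typ} and (C3) now give
$\rho_id(u_i,c_i)\le4\sigma$.
\end{proof}

It remains to show that the prescribed corners make $x$ a very special element of
the ball $B_{r_N}(y)$. The last segment of $g$ forbids this.

\begin{proof}[Proof of Theorem~\ref{th:main}(a)]
Let $u_0,\dots,u_N$ be the chain from Proposition~\ref{prop:chain}. By an
\emph{error} of a string we now mean a position where it differs from $y$.

\emph{Step 1: disjoint blocks.} For $i<N$ let $P_i$ consist of the positions that
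belong to $u_i\oplus u_{i+1}$ and to no other set $u_j\oplus u_{j+1}$. Let
$n_1=\sum_i|P_i|$, and let $n_3$ be the number of positions that belong to at least
three of these sets. Then
\[
  n_1+n_3\ \ge\ d(u_0,u_N)\ \ge\ Nw-6\sigma,\qquad n_1+3n_3\ \le\ 1.05Nw,
\]
whence $n_1\ge0.97Nw$. As $|P_i|\le1.05w$, at most $0.15N$ of the $P_i$ have fewer
than $w/2$ elements. So there is a set $I$ of at least $N/3$ odd indices $i$ for
which both $P_{i-1}$ and $P_i$ have at least $b=\lfloor w/2\rfloor$ elements. Shrink
these $2|I|$ disjoint sets to their first $b$ elements and call them \emph{blocks}.
On $P_j$, the string $u_i$ equals $y$ if $i>j$ and is the complement of $y$ if
$i\le j$.

The blocks have complexity $O(\log n)$ given $y$. Lemma~\ref{lem:typ}, applied to
$y$ with one block flipped, shows that $x$ has $(r_N/n+o(1))b$ errors in each block.

\emph{Step 2: a simple set containing $x$.} Consider the lists
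\[
  \cL_i\ =\ \{z:\ \KC(z)\le\alpha_i+t,\ \ \KC(z\mid y)\le3t,\ \
  d(z,u_i)\le5\sigma\},
\]
and put $F_i(v)=\min_{z\in\cL_i}d(v,z)$. We have $c_i\in\cL_i$. Let $E$ be the set of
all $v\in B_{r_N}(y)$ that have between $b/200$ and $b/2$ errors in each block and
satisfy
\[
  r_i-2t\ \le\ F_i(v)\ \le\ r_i\qquad\text{for all }i\in I .
\]
By~\eqref{eq:corner} and Step~1, $x\in E$. The lists can be enumerated given $y$ and
$t$, and their total size is at most $(N+1)2^{3t+1}$. Knowing this total size, we
can compute them, and hence $E$. Therefore $\KC(x)\le\alpha_N+\log|E|+5t$. But
$\KC(x)=f_x(0)\ge\alpha_N+l_N-t$, so
\begin{equation}\label{eq:big}
  \log|E|\ \ge\ l_N-6t .
\end{equation}

\emph{Step 3: a cheap perturbation.} Let $L=\lfloor\sqrt b/30\rfloor$; note that
$t=o(L)$. Let $X$ be uniform in $E$, and let $S\in\{\pm1\}^I$ be uniform and
independent of $X$. We obtain $X'$ from $X$ as follows. If $S_i=1$, remove $L$
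errors from $P_{i-1}$ and add $L$ errors in $P_i$. If $S_i=-1$, exchange the roles of
the two blocks. In each block the $L$ positions are chosen uniformly among the
eligible ones, independently of the other blocks. The number of errors is preserved,
so $X'\in B_{r_N}(y)$.

Suppose that a block goes from $\nu$ errors to $\nu'=\nu\pm L$ errors. The number of
ways to make this change, divided by the number of ways to undo it, is
$\binom b{\nu'}/\binom b\nu$. We have
\[
  \Ent(X'\mid S)\ =\ \Ent(X)+\Ent(X'\mid X,S)-\Ent(X\mid X',S),
\]
and the last entropy is at most the expected logarithm of the number of ways to undo
all the changes. Averaging over the signs, we get
\[
  \Ent(X'\mid S)\ \ge\ \log|E|+\sum_{\text{blocks}}
  \frac12\,\Ex\log\frac{\binom b{\nu+L}\binom b{\nu-L}}{\binom b\nu^2}.
\]
For $b/250\le k\le0.6b$ the second difference of $\log\binom bk$ equals
$-\log(1+\frac1k)-\log(1+\frac1{b-k})$, which is at least $-400/b$. So each
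logarithm in the sum is at least $-400L^2/b\ge-1/2$, and
\begin{equation}\label{eq:cheap}
  \Ent(X'\mid S)\ \ge\ \log|E|-|I|/2 .
\end{equation}

\emph{Step 4: the signs can be read from $X'$.} For $i\in I$, the description of
$u_i$ on the blocks gives
\[
  d(X',u_i)\ =\ d(X,u_i)-2LS_i ,
\]
because the changes in every other pair of blocks cancel. Let $z\in\cL_i$ and
$k=\lceil L/2\rceil$. Given $X$ and $S$, any $k$ fixed positions are all flipped with
probability at most $(200L/b)^k$. So the probability that $k$ or more positions of
$z\oplus u_i$ are flipped is at most
\[
  \binom{5\sigma}k\Bigl(\frac{200L}b\Bigr)^k\ \le\
  \Bigl(\frac{6000\,\sigma}b\Bigr)^k\ \le\ 2^{-k}.
\]
There are at most $2^{4t}$ pairs $(i,z)$, and $t=o(k)$. With probability $1-o(1)$,
then, fewer than $L/2$ positions are flipped in each of the sets $z\oplus u_i$. In
that case $F_i(X')$ is within $L$ of $F_i(X)-2LS_i$ for all $i\in I$. Since $X\in E$
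and $L>2t$, we have $S_i=1$ exactly when $F_i(X')<r_i$. By Fano's inequality,
$\Ent(S\mid X')=o(N)$.

Together with~\eqref{eq:cheap} and~\eqref{eq:big} this gives
\[
  l_N\ \ge\ \Ent(X')\ =\ \Ent(X'\mid S)+|I|-\Ent(S\mid X')\ \ge\
  l_N-6t+N/6-o(N),
\]
which contradicts $t=o(N)$.
\end{proof}

\section{Realizing every shape}\label{sec:upper}

We turn to Theorem~\ref{th:main}(b). Let $\tau$ and $K$ be as in
Lemma~\ref{lem:walk}, and let $Q$ be the first distribution with the stated
properties, so that $Q$ is computable from $n$. Put
\[
  U(r,k)\ =\ \{x\in\{0,1\}^n:\ f_x(r)<k\}\ =\ B_r(\{z\in\{0,1\}^n:\ \KC(z)<k\}).
\]
We will descend the tree of nodes, keeping the conditional probabilities of suitable
sets $U(r,k)$ small. The next lemma makes one step. What matters is that its
complexity bound contains a maximum and not a sum. The table in the proof is a kind
of averaging sampler~\cite{Zuc97}. The device of showing that the exceptional inputs
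of such an object are simple is familiar from Muchnik's theorem~\cite{Muc02}.

\begin{lemma}\label{lem:step}
Let $a$ be a node of level $l'$, let $0\le l<l'$, and let $0\le m\le2n$ be an
integer. There is a non-empty list $b_1,\dots,b_M$ of nodes of level $l$ extending
$a$ such that
\[
  \KC(b_i)\ \le\ \max\{\KC(a),\ m+K\tau\}+O(\log n)\qquad\text{for all }i,
\]
and
\[
  \frac1M\sum_{i=1}^MQ(U(r,k)\mid b_i)\ \le\ Q(U(r,k)\mid a)+\frac3{n^3}
\]
for all integers $r,k\le n$ with $k\le m$ or $k+\log V(r)\le m+l$.
\end{lemma}

\begin{proof}
Put $\eta=n^{-3}$, $M=n^9$ and $R=n^{12}2^{m+K\tau}$. A \emph{growth} is a sequence of
sets $U_j=B_r(\{z_1,\dots,z_j\})$, $j=1,\dots,J$, with distinct centers $z_j$, such
that $J\le2^m$ or $|U_J|\le2^{m+l}$. For $r,k$ as in the lemma, the enumeration of the
strings of complexity less than $k$ produces a growth that ends in $U(r,k)$, unless
this set is empty and there is nothing to prove.

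\emph{Step 1: there are few essentially different growths.} A \emph{test} is a set of
at most $2^n+1$ functions from the nodes of level $l$ to $[0,1]$. It
\emph{approximates} a growth if for each $j$ it contains a function that is uniformly
within $\eta$ of $b\mapsto Q(U_j\mid b)$. We claim that some $2^R$ tests suffice to
approximate all growths.

If $J\le2^m$, use the functions $Q(U_j\mid\cdot)$ themselves. They are determined by
$r$ and a list of at most $2^m$ strings.

If $|U_J|\le2^{m+l}$, order $U_J$ so that every $U_j$ is an initial segment. Keep each
of its points independently with probability $\theta=\min\{1,n^{10}2^{K\tau-l}\}$. For
fixed $j$ and $b$, the sum
\[
  \theta^{-1}\sum_{\text{kept }x\in U_j}Q(\{x\}\mid b)
\]
has expectation $Q(U_j\mid b)\le1$. If $\theta=1$, it equals its expectation.
Otherwise its terms are at most $n^{-10}$ by (T2), and by Bernstein's inequality it
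deviates by more than $\eta$ with probability at most $2\exp(-n^4/3)$. There are at
most $2^{2n^2}$ pairs $(j,b)$. Also, with probability at least $1/2$ we keep at most
$2n^{10}2^{m+K\tau}$ points. So for some list of at most this many points, the sums
over its initial segments, truncated at $1$, form an approximating test.

In total we have used at most $(n+2)(2^n+1)^{2n^{10}2^{m+K\tau}}\le2^R$ tests.

\emph{Step 2: a table of samples.} Consider a table whose rows are indexed by pairs
$(a',\pi)$, where $a'$ is a node of level $l'$ and $\pi$ is a binary string of length
at most $3n$. There are at most $2^{2n^2}$ rows. Fill the row $(a',\pi)$ with $M$
nodes of level $l$ drawn from $Q$ conditioned on $a'$, all entries being independent.

A row \emph{fails} a test if, for some function in the test, its average over the row
exceeds its expectation by more than $\eta$. By Hoeffding's inequality this has
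probability at most $(2^n+1)\exp(-2n^3)$. So the expected number of rows failing a
given test is at most $1/4$. By independence, $R$ or more rows fail it with
probability at most $4^{-R}$. Hence for some table each of our tests is failed by
fewer than $R$ rows.

Call a row $(a',\pi)$ with entries $b_1,\dots,b_M$ \emph{exceptional} for a growth if
\[
  \frac1M\sum_iQ(U_j\mid b_i)\ >\ Q(U_j\mid a')+3\eta\qquad\text{for some }j .
\]
Such a row fails the approximating test. So there is a table in which every growth has
fewer than $R$ exceptional rows. This property is decidable, and we fix the first such
table. It is computable from $n,l,l',m$.

\emph{Step 3: choosing the row.} The exceptional rows for the growth that enumerates
$U(r,k)$ can be enumerated given $O(\log n)$ bits, since a row that is exceptional at
some stage $j$ remains so. Hence they all have complexity at most some number
$m_1=\log R+O(\log n)=m+K\tau+O(\log n)$, the same for all $r$ and $k$.

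Let $\pi$ run through the prefixes of an incompressible string of length $3n$. The
complexity $\KC(a,\pi)$ starts at $\KC(a)+O(1)$, changes by $O(1)$ at each step, and
ends above $m_1$. Take the first $\pi$ with $\KC(a,\pi)>m_1$. The row $(a,\pi)$ is not
exceptional for any of the pairs $(r,k)$, and
$\KC(a,\pi)\le\max\{\KC(a),m_1\}+O(1)$. Its entries form the required list.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(b)]
Let $g$ be a shape. Put $k_r=\lfloor g(\log V(r))\rfloor-(K+1)\tau$, and for a node $a$
let
\[
  \Phi(a)\ =\ \sum_{r=0}^nQ(U(r,k_r)\mid a).
\]
As $g(l)+l\le n$, each set $U(r,k_r)$ has at most $2^{n-(K+1)\tau}$ elements. By (T2),
the unique node $a_0$ of level $n$ has $\Phi(a_0)\le(n+1)2^{-\tau}$.

Put $\ell_0=n$, and for $j\ge1$ let $\ell_j$ be the least integer $l\ge0$ with
$g(l)\le j\tau$. These numbers strictly decrease until they reach $\ell_J=0$, and
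$J\le\lceil n/\tau\rceil$. Given a node $a_{j-1}$ of level $\ell_{j-1}$, apply
Lemma~\ref{lem:step} with $l=\ell_j$ and $m=j\tau$. It covers all the pairs $(r,k_r)$.
Indeed, if $\log V(r)\ge l$, then $k_r\le g(l)\le m$, and otherwise
$k_r+\log V(r)\le g(l)+l\le m+l$. Let $a_j$ be a member of the list with the least
value of $\Phi$. Then
\[
  \Phi(a_j)\le\Phi(a_{j-1})+\frac{3(n+1)}{n^3},\qquad
  \KC(a_j)\le\max\{\KC(a_{j-1}),\,(j+K)\tau\}+\tau .
\]
By induction $\KC(a_j)\le(j+K+1)\tau$. Also $\Phi(a_J)<1$. Let $x$ be the last string of
$a_J$.

\emph{The lower bound on $f_x$.} At level $0$ every term of $\Phi$ is $0$ or $1$. So $x$
lies in none of the sets $U(r,k_r)$, that is, $f_x(r)\ge k_r=g(\log V(r))-O(\tau)$ for
all $r$.

\emph{The upper bound on $f_x$.} Given $r$, take the least $j\ge1$ with
$\ell_j\le\log V(r)$. Then $g(\log V(r))\ge(j-1)\tau-1$. This is trivial for $j=1$, and
for $j\ge2$ it follows from
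$g(\log V(r))\ge g(\ell_{j-1})\ge g(\ell_{j-1}-1)-1$. So the last string $z$ of $a_j$
has $\KC(z)\le g(\log V(r))+O(\tau)$. If $d(x,z)\le r$, we are done. Otherwise (T1)
gives $\log V(d(x,z))\le\log V(r)+K\tau$, and by (F1) we get
$f_x(r)\le\KC(z)+K\tau+O(\log n)$.
\end{proof}

\section{General distortion families}\label{sec:general}

To prove Theorem~\ref{th:general} we build a family in which every refinement by about
$\sqrt{n\log n}$ bits reveals a further key of $\log n$ bits. A set of the family fixes
only the last key, but the shape will force its name to contain all the earlier ones.

For small $n$ let $\cA_n$ consist of all non-empty sets. For large $n$ put
\[
  q=\lceil\log n\rceil,\qquad b=\lceil\sqrt{n\log n}\,\rceil,\qquad
  m=\lfloor n/(4b)\rfloor,\qquad n'=n-mq .
\]
Note that $mq=\Theta(b)$. Write a string as $x=(y,\kappa_1,\dots,\kappa_m)$, with
$y\in\mathbb F_2^{n'}$ and \emph{keys} $\kappa_i\in\{0,1\}^q$.

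To each non-empty word $v$ of length at most $m$ over the alphabet $\{0,1\}^q$ attach
$b$ linear forms on $\mathbb F_2^{n'}$. We require that for any two words the forms
attached to their prefixes, with common prefixes counted once, are linearly
independent. There are $2^{o(n)}$ pairs of words, and each pair involves at most $n/2$
forms. Random forms violate the requirement for a given pair with probability at most
$2^{n/2-n'}$. So a suitable system exists, and we take the first one. Let $L_v$ be the
list of all forms attached to the prefixes of $v$, shorter prefixes first.

For $v=v_1\dots v_i$, for $(i-1)b<k\le ib$, and for $u\in\mathbb F_2^k$, define
\[
  A(v,k,u)\ =\ \{x:\ \kappa_i=v_i,\text{ and the first $k$ forms of $L_v$ take the
  values $u$ on }y\}.
\]
This set has $2^{n-q-k}$ elements, and we call $(v,k,u)$ its \emph{name}. Let $\cA_n$
consist of these sets, the whole cube, and all non-empty sets with at most
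$2^{n-q-mb}$ elements.

\begin{lemma}
$\cA$ is a distortion family.
\end{lemma}

\begin{proof}
Only the covering condition needs a proof. Let $M<|A|$. If $M\le2^{n-q-mb}$, cut $A$
into arbitrary pieces of size at most $M$. Otherwise $A=A(v,k,u)$, or $A$ is the cube,
in which case we take $v,u$ empty and $k=0$. Let $k'$ be the least positive integer
with $2^{n-q-k'}\le M$. Then $k<k'\le mb$ and $2^{k'-k}\le2|A|/M$.

Put $i'=\lceil k'/b\rceil$. If $i'=|v|$, let $v'=v$. Otherwise extend $v$ by zero
letters to length $i'-1$, and let $v'$ range over the $2^q$ one-letter extensions of
the result. The sets $A(v',k',u')$ with $u'$ extending $u$ cover $A$, and there are at
most $2^{q+k'-k}=O(n)|A|/M$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
Let $g(l)=(n-l)/2$ for $l\ge n-mb$, and $g(l)=n-l-mb/2$ for $l\le n-mb$. As in
Section~\ref{sec:lower}, suppose that along an infinite sequence of lengths some $x$
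has $|f_x^{\cA}-g|\le t$, where $t$ is an integer, $t\ge\log^2n$ and $t=o(b)$. Then
\begin{equation}\label{eq:gen}
  \KC(x)\ge n-mb/2-O(t),\qquad
  x\in A(v,k,u)\ \Longrightarrow\ \KC(A(v,k,u))\ge k/2-t .
\end{equation}

For $i=1,\dots,m$ let $A_i$ be a set attaining $f_x^{\cA}(n-ib+10t)$, so that
$\KC(A_i)\le ib/2-4t$. Since $f_x^{\cA}(n-ib+5t)\ge ib/2-3.5t$, we have
$\log|A_i|>n-ib+5t$. So $A_i$ has a name $(v^i,k_i,u^i)$ with $k_i=ib-O(t)$ and
$|v^i|=i$. We take its first name, which is computable from $A_i$.

We claim that every $v^i$ is a prefix of $v^m$. Otherwise their longest common prefix
$v$ has length $j<i$. Let $z$ consist of $v$ and the values of $L_v$ on $y$. It is
computable from $j$ and either of $A_i$, $A_m$. With $q+1$ more bits, $z$ specifies a
set $A(v\kappa_{j+1},jb+1,u)$ containing $x$. So $\KC(z)\ge jb/2-O(t)$
by~\eqref{eq:gen}. By symmetry of information,
\[
  \KC(A_i,A_m)\ \le\ \KC(A_i)+\KC(A_m)-\KC(z)+O(\log n)\ \le\ (i+m-j)b/2+O(t).
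\]
Together the two sets fix $(i+m-j)b-O(t)$ independent linear forms. Describing $x$ by
its index in $A_i\cap A_m$, we get $\KC(x)\le n-(i+m-j)b/2+O(t)$. As $i>j$, this
contradicts~\eqref{eq:gen}.

Since $x\in A_i$, the last letter of $v^i$ is $\kappa_i$. Hence
$v^m=\kappa_1\dots\kappa_m$, and $A_m$ determines all the keys of $x$ as well as
$mb-O(t)$ independent forms of $y$. Therefore
\[
  \KC(x)\ \le\ mb/2+(n'-mb)+O(t)\ =\ n-mb/2-mq+O(t).
\]
As $mq=\Theta(b)$, this again contradicts~\eqref{eq:gen}.
\end{proof}

\section{Open questions}\label{sec:open}

Theorem~\ref{th:main} shows that the three conditions defining a shape do not describe
the functions $f_x$ at accuracy $o(n^{1/3})$. \emph{Which shapes can be realized with
accuracy $O(\log n)$?} Our lower bound uses a staircase with many corners. We do not
know the best accuracy for smooth shapes, even for $g(l)=(n-l)/2$.

One may also ask which property of a distortion family determines its optimal
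accuracy. The overhead in the covering condition is polynomial both for Hamming balls
and for the family of Section~\ref{sec:general}, yet the answers are $n^{1/3}$ and
$\sqrt{n\log n}$.

\section{The proof of Lemma~\ref{lem:walk}}\label{sec:walk}

Obtaining coarser approximations by adding noise is the standard device of successive
refinement~\cite{EC91}. Step~1 below is a version of the classical small-deviation
estimate for random walks, which goes back to Chung~\cite{Chu48}. We prove the form we
need directly.

Let $T=n\lceil\ln n\rceil$ and $X_T=0^n$. For $s=T,\dots,1$ obtain $X_{s-1}$ from $X_s$
by flipping a uniformly random position, independently for different $s$. Read in the
order of increasing $s$, the distances $D_s=d(X_0,X_s)$ form a Markov chain. It goes
down by $1$ with probability $D_s/n$ and up by $1$ otherwise. Hence
\[
  \mu_s:=\Ex D_s=\frac n2\Bigl(1-\Bigl(1-\frac2n\Bigr)^s\Bigr),\qquad
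  \Ex[D_{s+1}-\mu_{s+1}\mid D_0,\dots,D_s]=\Bigl(1-\frac2n\Bigr)(D_s-\mu_s).
\]
For $s\ge1$ put
\[
  \beta_s=\lambda(\mu_s/n)+\sqrt{\tau/\mu_s},\qquad Y_s=\beta_s(D_s-\mu_s)/\tau .
\]
The numbers $\beta_s$ are positive and decreasing, and $\beta_1\le\log n+\sqrt\tau$. For
$s\le n$ we have $\mu_s\ge s/3$, so $\lambda(\mu_s/n)\le\log(3n/s)$. For $s>n$ we have
$\mu_s\ge n/3$ and $\lambda(\mu_s/n)=O(e^{-2s/n})$. Consequently
\begin{equation}\label{eq:energy}
  \sum_{s=1}^T\beta_s^2\ =\ O(n)+O(\tau\log n)\ =\ O(n).
\end{equation}
Let $\cT$ be the event that $|Y_s|<1$ for all $s=1,\dots,T$.

\emph{Step 1: $\Pr[\cT]\ge2^{-O(\tau)}$.} We have $Y_1=0$ and
$Y_{s+1}=\gamma_sY_s+\xi_s$. Here $0\le\gamma_s\le1$, the conditional mean of $\xi_s$ is
zero, and $|\xi_s|\le2\beta_{s+1}/\tau\le0.1$. Let $\varphi(u)=(1-u^2)^2$ for $|u|\le1$
and $\varphi(u)=0$ otherwise. For every real $u$ and every random variable $\xi$ with
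$\Ex\xi=0$ and $|\xi|\le0.1$,
\[
  \Ex\,\varphi(u+\xi)\ \ge\ (1-8\,\Ex\xi^2)\,\varphi(u).
\]
For $|u|\ge0.7$ this follows from Jensen's inequality, since $\varphi$ is even and is
convex on $[0.6,\infty)$. For $|u|<0.7$ it follows from
$\varphi(u+\xi)\ge\varphi(u)+\varphi'(u)\xi-2\xi^2$ and $\varphi(u)>1/4$.

Let $Z_s=\varphi(Y_s)$ if $|Y_i|<1$ for all $i<s$, and $Z_s=0$ otherwise. Note that
$Z_s=0$ also when $|Y_s|\ge1$, and that $\varphi(\gamma_sY_s)\ge\varphi(Y_s)$. So
$\Ex Z_{s+1}\ge(1-32\beta_{s+1}^2/\tau^2)\,\Ex Z_s$, and each factor is at least $0.92$.
By~\eqref{eq:energy},
\[
  \Pr[\cT]\ \ge\ \Ex Z_T\ \ge\ 2^{-O(n/\tau^2)}\ =\ 2^{-O(\tau)}.
\]

\emph{Step 2: volumes inside the tube.} Let $s\ge1$, $0\le D\le n$ and
$|D-\mu_s|\le\tau/\beta_s$. The difference
$\Lambda(\mu_s)+\lambda(\mu_s/n)(D-\mu_s)-\Lambda(D)$ is $n$ times the Kullback--Leibler
divergence of the Bernoulli distribution with parameter $D/n$ from the one with
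parameter $\mu_s/n$. By the $\chi^2$ bound it lies between $0$ and
$3(D-\mu_s)^2/\mu_s\le3\tau$. Hence $|\Lambda(D)-\Lambda(\mu_s)|\le4\tau$. On $\cT$ this
applies both to $D=D_s$ and to $D=\min\{D_s,n/2\}$. By~\eqref{eq:vol}, on $\cT$ we have
\begin{equation}\label{eq:tube}
  \log\binom n{D_s}\ \ge\ \Lambda(\mu_s)-O(\tau),\qquad
  \log V(D_s)\ \le\ \Lambda(\mu_s)+O(\tau)
\end{equation}
for all $s$, the case $s=0$ being trivial.

\emph{Step 3: pruning.} Put $\delta=\Pr[\cT]/(2T+2)$, so $\delta\ge2^{-O(\tau)}$. Start
with $\cT'=\cT$. As long as some segment $a=(X_T,\dots,X_s)$ has
$0<\Pr[\cT'\mid a]<\delta$, delete from $\cT'$ all walks that begin with $a$. Each
segment is used at most once, and distinct segments of the same length are disjoint
events. So the total deleted probability is at most $(T+1)\delta$, and the final set
$\cT'$ is non-empty.

Given a segment $a=(X_T,\dots,X_s)$, and before conditioning on $\cT'$, the distribution
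of $X_0\oplus X_s$ is invariant under permutations of the positions. Thus
$\Pr[X_0=x\mid a]\le\binom n{d(x,X_s)}^{-1}$. If $a$ and $x$ occur in the same walk of
$\cT'$, then~\eqref{eq:tube} gives
\begin{equation}\label{eq:atom}
  \Pr[X_0=x\mid a,\cT']\ \le\ \delta^{-1}\binom n{d(x,X_s)}^{-1}\ \le\
  2^{-\Lambda(\mu_s)+O(\tau)} .
\end{equation}
For all other $x$ this probability is zero.

\emph{Step 4: choosing the levels.} The numbers $\Lambda(\mu_s)$ increase from $0$ to a
value in $[n-1,n]$. Their steps are at most $\Lambda(1)=O(\log n)$, since $\Lambda$ is
concave and $\mu_{s+1}-\mu_s\le1$. Choose $0=s(0)\le s(1)\le\dots\le s(n)=T$ with
$\Lambda(\mu_{s(l)})=l+O(\log n)$. Let $Q$ be the distribution of
$(X_{s(n)},\dots,X_{s(0)})$ conditioned on $\cT'$. Then (T1) follows
from~\eqref{eq:tube}, and (T2) follows by averaging~\eqref{eq:atom} over the segments
that agree with the given node.\qed

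\end{document}
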